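\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Existence of charged Myers--Perry black holes and an exact Smarr formula in arbitrary dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Einstein--Maxwell theory in every dimension $N+1\ge5$ has exact, asymptotically flat, charged black holes with $\lfloor N/2\rfloor$ independent spins. They form a real-analytic family which covers (i) every subextremal charge when the spins are small, and (ii) all nonextremal Myers--Perry spins outside an analytic set of measure zero when the charge is small. The horizon identity $K_\chi=2ST$ and the generalized Smarr formula hold on this family with no error term. Near each subextremal static solution the mass is a convergent power series in the entropy, angular momenta and charge.
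\end{abstract}

\section{Introduction}
Smarr's formula \cite{smarr} splits the mass of a Kerr--Newman black hole into surface, rotational and electrostatic parts. In \cite{modak,bmms} an $N+1$ dimensional version was obtained from the horizon identity $K_\chi=2ST$. That calculation uses a metric with one spin parameter $a$ which solves the field equations only to first order in $a$ \cite{aliev}, while the rotational term of the formula is of second order. Gauntlett, Myers and Townsend \cite{gmt} had shown that the formula holds for any regular stationary solution with the appropriate symmetries. The outstanding difficulty is therefore to show that such charged rotating solutions exist.

No closed form for them is known, and Kerr--Schild methods cannot provide one \cite{mp,so}. The explicit rotating solutions of \cite{dl} require Chern--Simons couplings, and those of \cite{cl} are near-horizon geometries. For pure Einstein--Maxwell black holes there are perturbative solutions \cite{aliev,af,nl}, ultraspinning approximations \cite{cev}, and numerical solutions in five dimensions or with equal spins in odd dimensions \cite{knp,knv}; see \cite{so} for further five dimensional work. To our knowledge no existence proof with independent spins has been published in six or more dimensions. We give one here, in the two regimes stated in the abstract. In particular, the singly spinning Myers--Perry black hole can be charged at every value of $a$ outside a discrete set, so no slow rotation limit is needed.

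We use the implicit function theorem after a Wick rotation to complex metrics. This strategy was applied with a negative cosmological constant by Chru\'sciel, Delay and Klinger \cite{cdk}, and a related elliptic formulation is used numerically in \cite{akw}. Section 2 proves the required nondegeneracy of the Reissner--Nordstr\"om solution; related mode analyses are in \cite{kodama,ki}. Section 3 carries it over to generic Myers--Perry spins by analyticity, constructs the solutions, and derives their mass formulae.

\section{Higher dimensional spherically symmetric black hole}
Throughout, $N\ge4$, $m=N-2$, $c^2=2m/(N-1)$, and Newton's constant is $1$. The field equations for $g$ and $F=dA$ are
\begin{equation}
E_{\mu\nu}\equiv R_{\mu\nu}-2F_{\mu\lambda}F_\nu{}^{\lambda}+\frac{F^2}{N-1}\,g_{\mu\nu}=0,\qquad \nabla^\mu F_{\mu\nu}=0 .
\label{em}
\end{equation}
They are scale invariant, so we place the horizon at $r=1$. Let $\sigma$ be the round metric on $S^{N-1}$, with connection $D$ and volume $\omega$. For $|q|<1$ the Reissner--Nordstr\"om solution is
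\begin{equation}
\bar g=-f\,dt^2+\frac{dr^2}{f}+r^2\sigma,\quad \bar A=-\Phi x\,dt,\quad x=r^{-m},\quad f=(1-x)(1-q^2x).
\label{rn}
\end{equation}
Its horizon potential is $\Phi=q/c$ and its surface gravity is $\kappa=m(1-q^2)/2$.

\subsection{The gauge-fixed equations}
Write points of $S^{N-1}$ as $(z_1,\dots,z_n,y)$, where $n=\lfloor N/2\rfloor$, $z_i\in\mathbb C$, and the real coordinate $y$ is absent for even $N$. Let $\xi=\partial_t$, let $\eta_i$ generate rotations of $z_i$, and put $\theta_i=\mathrm{Im}(\bar z_i\,dz_i)$. All our fields are invariant under $\xi$, the $\eta_i$ and the antipodal map of the sphere. Under the reflection $(t,z_i)\mapsto(-t,\bar z_i)$, metrics and gauge vectors are even and Maxwell potentials are odd. This reflection preserves each orbit of $\xi,\eta_i$. Hence odd scalars vanish, odd vectors are tangent to the orbits, and even vectors are orthogonal to them.

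Let $X=\mathbb R^2\times S^{N-1}$, with polar coordinates $(\rho,\vartheta)$ on $\mathbb R^2$ and $r^2=1+\rho^2$. The substitution $\cR:d\vartheta\mapsto\mathrm i\kappa\,dt$ turns rotation invariant tensors on $X$ into stationary tensors on $r>1$. Let $\cB^j_\delta$ be the real Banach space of complex $C^{j,1/2}$ tensors on $X$ whose images are real, have the above symmetries, and decay as $r^{-\delta}$. Decay refers to components in the frame $d\vartheta,dx^l$, with $(x^l)=r(z,y)$, and each derivative (also the H\"older one) gains the corresponding power of $r$. We fix
\begin{equation}
(N-1)/2<\delta<m .
\label{delta}
\end{equation}
Smooth tensors on $X$ give fields which are regular on a bifurcate horizon. Indeed, they are built from tensors on the sphere, $\rho\,d\rho$, $\rho^2d\vartheta$ and $d\rho^2+\rho^2d\vartheta^2$, with coefficients smooth in $\rho^2$. After the substitution, all of these are smooth in the Kruskal coordinates $\rho\cosh\kappa t$, $\rho\sinh\kappa t$.

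For $u\in\cB^2_\delta$ put $(h,b)=\cR u$ and $(g,A)=(\bar g+h,\bar A+b)$. We use DeTurck's gauge-fixed system \cite{deturck},
\begin{equation}
\cF(u)\equiv\cR^{-1}\big(E_{\mu\nu}-\nabla_{(\mu}Z_{\nu)},\ \nabla^\mu F_{\mu\nu}\big)=0,\qquad
Z_\mu=g^{\nu\lambda}\big(\bar\nabla_\nu h_{\lambda\mu}-\tfrac12\bar\nabla_\mu h_{\nu\lambda}\big).
\label{gf}
\end{equation}
The scalar $g^{\mu\nu}\bar\nabla_\mu b_\nu$ is odd and so vanishes. Therefore the second order part of the system is $g^{\mu\nu}\bar\nabla_\mu\bar\nabla_\nu(-\frac12h,\,b)$. For a smooth solution of (\ref{gf}) the Bianchi identity gives
\begin{equation}
P_gZ\equiv\Box_g Z+\Ric(Z)=0 .
\label{ghost}
\end{equation}
Write $L=\cF'(0)$ and $P=P_{\bar g}$. On (\ref{rn}) both are elliptic on $X$, so elements of their kernels are smooth and satisfy weighted bounds on all derivatives.

\subsection{Absence of zero modes}
\begin{lemma}\label{l1}
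On (\ref{rn}), let $Y$ be an even vector field, smooth on $X$, with $\partial^jY=O(r^{-\epsilon-j})$ for $j\le2$ and some $\epsilon>0$. If $PY=0$, then $Y=0$.
\end{lemma}
\begin{proof}
The flat Laplacian of the Cartesian components of $Y$ is $O(r^{-m-2})$. Comparison with $r^{-\delta}$ gives $Y=O(r^{-\delta})$ and $\partial Y=O(r^{-\delta-1})$. We may thus integrate by parts to get $\int_X\big(|\nabla Y|^2-\Ric(Y,Y)\big)=0$.

Write $Y=\alpha\sqrt f\,\partial_r+v/r$ with $v$ tangent to the sphere, and let $\|\cdot\|$ be the $L^2(\sigma)$ norm. The Ricci tensor is nonpositive in the radial direction, so $\Ric(Y,Y)\le mq^2x^2r^{-2}|v|_\sigma^2$. The angular derivatives contribute $r^{-2}I_\lambda$ to $\|\nabla Y\|^2$, where $\lambda=\sqrt f$ and
\[
I_\lambda=\|D\alpha-\lambda v\|^2+\|Dv+\lambda\alpha\sigma\|^2 .
\]
Subtracting the mean of $\alpha$ does not increase $I_\lambda$. For $\alpha$ of mean zero the spectrum of the sphere gives $\|D\alpha\|^2\ge(N-1)\|\alpha\|^2$, and always $\|Dv\|^2\ge\|v\|^2$. Hence
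\[
I_\lambda=\lambda I_1+(1-\lambda)\big[\|D\alpha\|^2+\|Dv\|^2-\lambda(N-1)\|\alpha\|^2-\lambda\|v\|^2\big]\ge(1-\lambda)^2\|v\|^2 .
\]
Also $\lambda\le1-\frac12(1+q^2)x\le1-|q|x$, so $I_\lambda\ge q^2x^2\|v\|^2$. With $x$ as radial variable we obtain
\[
0\ge\int_0^1\big[m^2f(\|\alpha_x\|^2+\|v_x\|^2)-(m-1)q^2\|v\|^2\big]dx .
\]
Now $f=(1-q^2)(1-x)+q^2(1-x)^2$. Since $v=0$ at $x=0$, Hardy's inequality gives $\int(1-x)^2\|v_x\|^2\ge\frac14\int\|v\|^2$. As $m^2/4-m+1=(m-2)^2/4\ge0$, it follows that $\int(1-x)(\|\alpha_x\|^2+\|v_x\|^2)\le0$. Thus $\alpha$ and $v$ are independent of $r$, and they vanish because they decay.
\end{proof}

\begin{lemma}\label{l2}
On (\ref{rn}), $L$ is injective on $\cB^2_\delta$ for every $|q|<1$.
\end{lemma}
\begin{proof}
Let $Lu=0$, and denote first variations by dots. The linearization of (\ref{ghost}) and Lemma \ref{l1} give $\dot Z=0$, so $u$ solves the linearization of (\ref{em}). The symmetry $(t,A)\mapsto(-t,-A)$ of the background splits $u$ into a rotational and a static part. Write static fields as $g=-V^2dt^2+\gamma$ and $A+\Phi\,dt=c^{-1}\psi\,dt$. On the background $V=\sqrt f$ and $\psi=q(1-x)$.

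\emph{Step 1: the rotational part.} We linearize the staticity argument of \cite{sw93}. Here $h=2\beta_j\,dx^jdt$ and $b$ is spatial. By parity $\beta$ and $b$ are tangent to the spheres and $\dv\,\beta=0$. With $B=db$, $\phi=\psi/c$ and the connection of $\gamma$, the momentum constraint and Amp\`ere's law are
\begin{equation}
\nabla^l\big(V^{-1}(\Lie_\beta\gamma)_{jl}\big)=4V^{-1}B_{jl}\nabla^l\phi,\qquad
\nabla_j\big[VB^{jl}-V^{-1}(\beta^j\nabla^l\phi-\beta^l\nabla^j\phi)\big]=0 .
\label{odd}
\end{equation}
Pair them with $\beta^j$ and $b_l$ and integrate over a time slice. The boundary terms vanish, because $\beta=O(\rho^2)$ and $V\sim\rho$ at the horizon, and $2\delta>m$. The result is
\[
-\tfrac18\int V^{-1}|\Lie_\beta\gamma|^2=\int V^{-1}\beta^jB_{jl}\nabla^l\phi=\tfrac12\int V|B|^2 .
\]
So $\Lie_\beta\gamma=0$ and $B=0$. The angular components of the vector $\beta$ and the one-form $b$ are then independent of $r$, and they vanish because $\delta>1$.

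\emph{Step 2: reduction of the static part to a cylinder.} In Steps 2--4 the nonlinear equations are understood to first order in $u$. The static field equations read
\begin{equation}
\dv_\gamma\frac{d\psi}{V}=\dv_\gamma\frac{d(V^2-\psi^2)}{V}=0,\qquad
\Ric(V^{2/m}\gamma)=\frac{m+1}{m}\,\frac{dV\otimes dV-d\psi\otimes d\psi}{V^2}.
\label{static}
\end{equation}
As in the classical uniqueness proofs \cite{heusler}, consider $\Xi=q(V^2-\psi^2)-(1-q^2)\psi$. It vanishes on the background, so $\dv_\gamma(V^{-1}d\dot\Xi)=0$. Since $\dot\Xi$ vanishes at the horizon and at infinity, the maximum principle gives $\dot\Xi=0$. Hence the relations $V^2=(1-x)(1-q^2x)$ and $\psi=q(1-x)$ persist and define a perturbed function $x$. Put
\[
\hat\gamma=x^{2/m}\gamma,\qquad \sinh ms=\frac{2V}{(1-q^2)x}.
\]
Then $ds=-dx/(mxV)$, and $V^{2/m}\gamma$ is a constant multiple of $(\sinh ms)^{2/m}\hat\gamma$. The last fraction in (\ref{static}) equals $m^2ds\otimes ds/\sinh^2ms$. The conformal transformation law turns (\ref{static}) into the cylindrical system of Agostiniani and Mazzieri \cite{am}:
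\begin{equation}
\hat\Delta s=0,\qquad \Ric(\hat\gamma)=m\coth(ms)\,\hat\nabla^2s+m\big(|ds|^2\hat\gamma-ds\otimes ds\big).
\label{cyl}
\end{equation}
The background is $\hat\gamma=ds^2+\sigma$ on $s\ge0$, with $s=\log r+O(1)$. In this metric $\dot s$, $\dot{\hat\gamma}$ and their derivatives are $O(r^{m-\delta})$. The trace-free part of $\dot{\hat\gamma}$ and its derivatives are $O(r^{-\delta})$.

\emph{Step 3: the static part is pure gauge.} For $w=|ds|^2_{\hat\gamma}$, Bochner's formula and (\ref{cyl}) give $\hat\Delta w-m\coth(ms)\langle dw,ds\rangle=2|\hat\nabla^2s|^2$. The right side is of second order in $u$, so
\[
\big(\partial_s^2-m\coth(ms)\,\partial_s+\Delta_\sigma\big)\dot w=0 .
\]
At $s=0$ we have $w=|dV|_\gamma^2/\kappa^2$, so $\dot w=0$ there by smoothness on $X$. The function $\cosh ms$ solves the same equation, and $\dot w=o(\cosh ms)$. The maximum principle gives $|\dot w|\le\epsilon\cosh ms$ for every $\epsilon>0$, so $\dot w=0$.

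Define $Y$ by $Y^s=\dot s$, $\partial_sY_A=\dot{\hat\gamma}_{sA}-D_A\dot s$ and $Y_A|_{s=0}=0$, where $A$ is a sphere index. Its radial component is odd in $\rho$ and its angular components are even in $\rho$, so it is smooth on $X$. Subtracting the Lie derivative along $Y$ removes $\dot s$ and $\dot{\hat\gamma}_{sA}$. It also removes $\dot{\hat\gamma}_{ss}$, because $\dot w=0$. What remains is a family $k(s)$ of symmetric tensors on the sphere. With $'=\partial_s$, equations (\ref{cyl}) give
\begin{equation}
\mathrm{tr}\,k'=0,\qquad \dv_\sigma k'=0,\qquad \Ric'_\sigma(k)-mk=\tfrac12\big(k''+m\coth(ms)\,k'\big),
\label{keq}
\end{equation}
where $\Ric'_\sigma$ is the linearized Ricci operator of the sphere.

Decompose $k=k_0+k_1$, with $k_0$ transverse and traceless and $k_1=\Lie_v\sigma+\varphi\sigma$. The first two equations say that $k_1'=0$. The operator $\Ric'_\sigma-m$ preserves the decomposition and acts on $k_0$ as $\frac12(2-\Delta_\sigma)$. Hence
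\[
\big(\sinh(ms)\,k_0'\big)'=\sinh(ms)\,(2-\Delta_\sigma)k_0 .
\]
Neither $Y$ nor the trace of $\dot{\hat\gamma}$ contributes to $k_0$, so $\|k_0\|+\|k_0'\|=O(r^{-\delta})$. Pairing with $k_0$ and using $2\delta>m$ gives $k_0=0$. The trace of the last equation in (\ref{keq}) is now $\Delta_\sigma\varphi=-(N-1)\varphi$. Thus $\varphi\sigma=-D^2\varphi$, and $k$ is the Lie derivative of $\sigma$ along an $s$-independent vector field. Average that field over the symmetries and add it to $Y$. Then $(h,b)=\Lie_Y(\bar g,\bar A)$, and in Cartesian components $\partial^jY=O(r^{1+m-\delta-j})$.

\emph{Step 4: the gauge vector vanishes.} Since $\bar g$ is flat up to $O(r^{-m})$, we get $\partial_{(j}Y_{l)}=O(r^{-\delta})$, and likewise for derivatives. Second derivatives of $Y$ are linear combinations of first derivatives of $\partial_{(j}Y_{l)}$, so $\partial^2Y=O(r^{-\delta-1})$. As $\delta>1$, integration shows that $Y$ is a Euclidean Killing field plus $O(r^{1-\delta})$. The antipodal symmetry excludes a translation. A rotation commuting with the $\eta_i$ is a combination of them and is odd, so it is excluded too. Finally $0=\dot Z=PY$, and Lemma \ref{l1} gives $Y=0$.
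\end{proof}

\section{Higher dimensional charged Myers--Perry black hole}
Let the parameters $p=(a,q)$ range over $\mathcal A\times(-1,1)$, where
\[
\mathcal A=\Big\{a\in\mathbb R^n:\ \sum_i\frac{a_i^2}{1+a_i^2}<\frac m2\Big\}.
\]
This set is star-shaped and contains each coordinate axis. We start from the trial fields
\begin{equation}
\bar g=-dt^2+\frac{\Sigma}{f}\,dr^2+G+\frac{1-f}{\Sigma}\,\ell^2,\qquad \bar A=-\Phi\,\frac{W}{\Sigma}\,\ell,
\label{trial}
\end{equation}
with $\Phi=q/c$ and
\begin{gather*}
\ell=dt-\sum_ia_i\theta_i,\qquad G=\sum_i(r^2+a_i^2)|dz_i|^2+r^2dy^2,\qquad \Sigma=1-\sum_i\frac{a_i^2|z_i|^2}{r^2+a_i^2},\\
W=r^{-m}\prod_i\frac{1+a_i^2}{1+a_i^2/r^2},\qquad f=(1-W)(1-q^2W).
\end{gather*}
For $a\in\mathcal A$ the function $W$ decreases from $1$ to $0$ on $r\ge1$. Define
\begin{equation}
\kappa=\tfrac12f'(1)=(1-q^2)\Big(\frac m2-\sum_i\frac{a_i^2}{1+a_i^2}\Big),\qquad
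\Omega_i=\frac{a_i}{1+a_i^2},\qquad \chi=\xi+\sum_i\Omega_i\eta_i .
\label{kappa}
\end{equation}
At $a=0$ the trial fields are (\ref{rn}). At $q=0$ they are the nonextremal Myers--Perry solutions \cite{mp} of horizon radius $1$. For one spin, $\bar g$ agrees with the metric of \cite{modak,aliev} up to $O(q^2a^2)$.

Fix a cutoff $\zeta(r)$, equal to $1$ near $r=1$ and to $0$ for large $r$. From now on $\cR$ also replaces each covector $\varpi$ on the sphere by $\varpi-\zeta\sum_i\Omega_i\varpi(\eta_i)\,dt$. The spaces $\cB^j_\delta$ are unchanged and do not depend on $p$.

\begin{theorem}\label{t1}
Let $N\ge4$. There is a closed real-analytic subset $\mathcal Z\subset\mathcal A\setminus\{0\}$, of measure zero and discrete along every line through $0$ in $\mathcal A$, and an open set $\mathcal U$ containing
\[
\mathcal G=\{(0,q):|q|<1\}\ \cup\ \{(a,0):a\in\mathcal A\setminus\mathcal Z\},
\]
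with the following property. There is a real-analytic map $u:\mathcal U\to\cB^2_\delta$, with $\|u\|=O(q^2|a|^2)$ locally uniformly, such that
\[
(g,A)=(\bar g,\bar A)+\cR u(p)
\]
solves (\ref{em}) exactly. The solution is asymptotically flat, and $g$ and $F$ are smooth up to and including a bifurcate Killing horizon with cross-section $S^{N-1}$. This horizon has generator $\chi$, surface gravity $\kappa$ and electric potential $\Phi$.
\end{theorem}

\subsection{Proof of existence}
\emph{Step 1: the equations on $X$.} Where $\zeta$ is constant, $\cR$ is a complex linear change of coordinates on which the fields do not depend. It therefore commutes with covariant operations there. Where $\zeta$ varies, it is a smooth bundle isomorphism. Inverting the rank one term in (\ref{trial}) gives
\[
\bar g^{-1}=-\xi^2+\frac f\Sigma\,\partial_r^2+G^{-1}-\frac{1-f}{f\Sigma}\Big(\xi+\sum_i\frac{a_i\eta_i}{r^2+a_i^2}\Big)^2 .
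\]
Since $\cR^{-1}\xi=\mathrm i\kappa\partial_\vartheta-\zeta\sum_i\Omega_i\eta_i$, this becomes
\begin{equation}
\cR^{-1}\bar g^{-1}=g_E^{-1}+\sum_iY_i\odot\eta_i,\qquad
g_E^{-1}=\frac f\Sigma\,\partial_r^2+\kappa^2\Big(1+\frac{1-f}{f\Sigma}\Big)\partial_\vartheta^2+G^{-1},
\label{split}
\end{equation}
with complex vector fields $Y_i$.

Near $\rho=0$ we have $f=\kappa\rho^2+O(\rho^4)$. So $g_E^{-1}$ equals $(\kappa/\Sigma)(\partial_\rho^2+\rho^{-2}\partial_\vartheta^2)+G^{-1}$ plus smooth multiples of $(\rho\partial_\rho)^2$ and $\partial_\vartheta^2$. Hence $g_E$ is a smooth Riemannian metric on $X$. The $Y_i$ are smooth, because $a_i/(r^2+a_i^2)-\Omega_i=O(\rho^2)$. At $\rho=0$ the sum in (\ref{split}) is $-(\sum\Omega_i\eta_i)^2$, and $|\sum\Omega_i\eta_i|_G^2=1-\Sigma<1$. Thus $\cR^{-1}\bar g$ is smooth and nondegenerate on all of $X$. The $d\vartheta$ component of $\cR^{-1}(\bar A+\Phi\,dt)$ is $O(\rho^2)$ because $\ell(\chi)=\Sigma$ at $r=1$, so this potential is smooth too.

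At infinity $g_E$ equals $\kappa^{-2}d\vartheta^2$ plus the Euclidean metric, up to $O(r^{-2})$. Moreover $\bar g$ differs by $O(r^{-m})$ from $-dt^2+\Sigma\,dr^2+G$, which is the Minkowski metric in spheroidal coordinates. So the trial fields satisfy (\ref{em}) up to $O(r^{-m-2})$. All these bounds hold with derivatives, and locally uniformly for complex $p$ near real values. The expression (\ref{gf}) is rational in $u$ and polynomial in its derivatives. It therefore defines a real-analytic map $(p,u)\mapsto\cF_p(u)\in\cB^0_{\delta+2}$ for small $u\in\cB^2_\delta$.

\emph{Step 2: Fredholm property.} On invariant tensors a covariant derivative along $\eta_i$ is an operator of order zero. So the sum in (\ref{split}) contributes only lower order terms, whatever the size of the ergoregion. Up to constant factors, $L_p$ and $P_p$ thus equal the rough Laplacian $\Delta_E$ of $g_E$ plus first and zeroth order terms with coefficients $O(r^{-2})$ and $O(r^{-3})$. These terms are compact from $\cB^2_\delta$ to $\cB^0_{\delta+2}$.

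Between these spaces $\Delta_E$ is an isomorphism, by the usual argument (compare \cite{bartnik}). It is injective by the maximum principle for $|u|^2$. For large $r$ we have $\Delta_Er^{-\delta}\sim-\delta(m-\delta)r^{-\delta-2}$. This barrier, Kato's inequality and the Schauder estimates bound $\|u\|$ by $\|\Delta_Eu\|$ plus the supremum of $|u|$ on a fixed compact set. Injectivity and compactness remove the last term. The same estimate holds uniformly for the Dirichlet problems on $r\le R$, and letting $R\to\infty$ gives surjectivity. Hence $L_p$ and $P_p$ are Fredholm of index zero for all $p$.

\emph{Step 3: invertibility.} By Lemmas \ref{l1} and \ref{l2}, both operators are invertible at $a=0$ for every $|q|<1$. Let $\mathcal Z$ be the set of $a$ at which $L_{(a,0)}\oplus P_{(a,0)}$ is not invertible. Near any point of $\mathcal A$, split off an invertible block of finite codimension. Then $\mathcal Z$ is locally the zero set of the determinant of a finite square matrix depending analytically on $a$. By the identity theorem the interior of $\mathcal Z$ is closed in the connected set $\mathcal A$. It does not contain $0$, so it is empty. Thus no local determinant vanishes identically, and $\mathcal Z$ has measure zero. The same argument along a line through $0$ gives discreteness.

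\emph{Step 4: solving the equations.} At each $p_0\in\mathcal G$ we have $\cF_{p_0}(0)=0$, and $L_{p_0}$ is invertible. The analytic implicit function theorem gives a unique small solution $u(p)$ of $\cF_p(u)=0$ for $p$ near $p_0$, with $\|u(p)\|\le C\|\cF_p(0)\|$. By uniqueness these local solutions agree on overlaps. Their domains, shrunk as needed below, make up $\mathcal U$.

By (\ref{split}), $u$ solves a system whose principal part is a small perturbation of that of $\Delta_E$. Elliptic regularity makes $u$ smooth, with weighted bounds on all derivatives. Hence $\cR^{-1}Z\in\cB^2_\delta$ and (\ref{ghost}) holds. For $p$ close to $p_0$ the operator $P_g$ is close in norm to $P_{p_0}$, so it is invertible. Therefore $Z=0$, and $(g,A)$ solves (\ref{em}).

To first order in $a$, the trial fields are (\ref{rn}) perturbed by $\beta=-r^{-2}(1-f)\sum a_i\eta_i$ and $b=\Phi x\sum a_i\theta_i$. These satisfy (\ref{odd}); for each spin this is Aliev's solution \cite{aliev}. To first order in $q$, the metric is Myers--Perry and $d\bar A=-\Phi\,d\xi^\flat$, which solves Maxwell's equations on a vacuum background \cite{wald74}. So the analytic function $\cF_p(0)$ vanishes to second order on both $\{a=0\}$ and $\{q=0\}$. This gives $\|u\|=O(q^2|a|^2)$.

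\emph{Step 5: the horizon and infinity.} For small $u$ the metric is Lorentzian and the slices of constant $t$ are spacelike. As in Section 2.1, $g$ and $A+\Phi\,dt$ are smooth in Kruskal coordinates, now with corotating angles. In these coordinates $\chi$ is $\kappa$ times the boost generator. So $\rho=0$ is a bifurcate Killing horizon of surface gravity $\kappa$, and $A(\chi)=-\Phi$ on it. By parity the shift is tangent to the orbits of the $\eta_i$. Hence from any point with $r>1$ a future timelike curve reaches arbitrarily large $r$, and the horizon bounds the domain of outer communications.

At infinity use the Cartesian coordinates $(\sqrt{r^2+a_i^2}\,z_i,\,ry)$. The metric $\bar g$ differs by $O(r^{-2m})$ from a Myers--Perry metric on which $\bar A$ is a test field. Equation (\ref{gf}) then shows that the flat Laplacian of $(h,b)$ is $O(r^{-2\delta-2})$. Since $2\delta+2>N+1$, each component is a constant times $r^{-m}$ plus $O(r^{-m-1})$. The condition $Z=0$ forces the leading term of $h$ to have the harmonic gauge Schwarzschild form. So $g$ has the standard asymptotics, and its Komar and ADM masses agree. \qed

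\subsection{The identity $K_\chi=2ST$}
On a sphere of constant $t$ and $r$, let $e_0$ and $e_1$ be the future and outward unit normals. The flux of a two-form $\alpha$ will mean $\frac1{4\pi}\oint\alpha(e_0,e_1)$. For a Killing field $Y$ let $K_Y(r)$ be the flux of $\nabla_\mu Y_\nu$. The mass and angular momenta are
\[
M=\frac{N-1}{2(N-2)}\,K_\xi(\infty),\qquad J_i=-\tfrac12K_{\eta_i}(\infty),
\]
and the charge $Q$ is the flux of $-F$. Put $S=A_H/4$ and $T=\kappa/2\pi$, where $A_H$ is the horizon area.

On the bifurcation sphere $\nabla\chi$ acts on the normal plane as a boost of rate $\kappa$. So $e_0^\mu e_1^\nu\nabla_\mu\chi_\nu=\kappa$ there, and for every solution of Theorem \ref{t1}
\begin{equation}
K_\chi\equiv K_\chi(1)=\frac{\kappa A_H}{4\pi}=2ST .
\label{2st}
\end{equation}

We carry this identity away from the horizon as in \cite{gmt}. Let $Y$ be a Killing field with $\Lie_YA=0$, and put $j_\mu=F_{\mu\lambda}A^\lambda$. Then $Y^\lambda F_{\lambda\mu}=-\nabla_\mu(A\cdot Y)$, and Maxwell's equations give $\nabla^\mu(j_\mu Y_\nu-j_\nu Y_\mu)=\frac12F^2Y_\nu$. Together with $\Box Y=-\Ric(Y)$ and (\ref{em}), these show that
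\begin{equation}
\mathcal K_{\mu\nu}[Y]=\nabla_\mu Y_\nu+2(A\cdot Y)F_{\mu\nu}-\frac{2}{N-1}\,(j_\mu Y_\nu-j_\nu Y_\mu)
\label{K}
\end{equation}
is divergence free. Its flux is therefore independent of $r$.

For $Y=\xi$ or $\eta_i$, the last two terms of (\ref{K}) are $O(r^{-2\delta})$. By (\ref{delta}) they carry no flux at infinity. Thus $M$, $J_i$ and $Q$ are finite and can be computed on the fixed sphere $r=2$. In particular they are analytic in $p$, as is $S$. Since $u=O(q^2)$, the charge is $Q=(m\omega\Phi/4\pi)\prod_i(1+a_i^2)+O(q^2)$.

\subsection{Generalized Smarr formula}
Now take $Y=\chi$ in (\ref{K}), and replace $A$ by the regular potential $A+\Phi\,dt$. On the bifurcation sphere $\chi=0$, so the flux is $2ST$ by (\ref{2st}). At infinity the first term gives $\frac{2(N-2)}{N-1}M-2\sum\Omega_iJ_i$, and the second gives $-2\Phi Q$. For the third we use $\chi\cdot e_1=0$, $\chi\cdot e_0=-V$ and $\nabla t=-e_0/V$, where $V$ is the lapse. It gives $2\Phi Q/(N-1)$. Equating the two fluxes proves the first part of the following theorem, in which we include all rescalings of the solutions.

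\begin{theorem}\label{t2}
Every black hole of Theorem \ref{t1} satisfies $K_\chi=2ST$ and
\begin{equation}
M=\frac{N-1}{N-2}\Big(\frac{\kappa A_H}{8\pi}+\sum_{i=1}^{\lfloor N/2\rfloor}\Omega_iJ_i\Big)+\Phi Q
\label{smarr}
\end{equation}
exactly. Near each subextremal Reissner--Nordstr\"om solution, $(S,J_1,\dots,J_n,Q)$ are analytic coordinates on the family. The mass is an analytic function of them, and
\begin{equation}
M=\frac{(N-1)\omega}{16\pi}\,(1+e^2)R^{N-2}+\frac{4\pi|J|^2}{\omega(1+e^2)R^N}+O(|J|^4),
\label{mass}
\end{equation}
where $R=(4S/\omega)^{1/(N-1)}$ and $e=4\pi cQ/(m\omega R^m)$.
\end{theorem}
\begin{proof}
It remains to prove the second part. Rescale lengths by $\lambda>0$. The trial fields are exact to first order in $a$, and $u=O(|a|^2)$. So up to $O(|a|^2)$ the charges are those of (\ref{trial}):
\[
S=\frac{\omega\lambda^{N-1}}4,\qquad Q=\frac{m\omega q\lambda^m}{4\pi c},\qquad J_i=\frac{\omega(1+q^2)\lambda^{N-1}}{8\pi}\,a_i .
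\]
The Jacobian of $(\lambda,q,a)\mapsto(S,Q,J)$ is thus nonsingular at $a=0$, and $M(S,J,Q)$ is analytic. Its value at $J=0$ is the mass of (\ref{rn}). The map $(t,A)\mapsto(-t,-A)$ sends the trial fields with spin $a$ to those with spin $-a$. By local uniqueness it does the same to the exact solutions, so $M$ is even in $J$.

For the quadratic term we use the first law \cite{sw92,iw,gao}. It states that $dM=T\,dS+\sum\Omega_i\,dJ_i+\Phi\,dQ$ along a smooth family of stationary, axisymmetric, asymptotically flat Einstein--Maxwell black holes with a bifurcate horizon and a global potential. Hence $\partial M/\partial J_i=\Omega_i=a_i/\lambda+O(|a|^3)$. Expressing $a_i$ through $J_i$ and integrating gives (\ref{mass}).
\end{proof}

The rescaling also shows that $M(\lambda^{N-1}S,\lambda^{N-1}J,\lambda^{N-2}Q)=\lambda^{N-2}M(S,J,Q)$. Euler's theorem and the first law then reproduce (\ref{smarr}). So Smarr's original homogeneity argument applies to rotating black holes with $N>3$ as well. Its premise, that the mass is a function of $S$, $J$ and $Q$, was assumed in \cite{gmt} and is proved here near the static solutions.

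\section{Conclusion}
We constructed exact charged Myers--Perry black holes in all dimensions $N+1\ge5$ and showed that they obey the horizon identity and the Smarr formula. Compared with \cite{modak} there are three gains. (i) The fields solve the Einstein--Maxwell equations exactly, so the rotational term in (\ref{smarr}) is controlled to all orders. (ii) All $\lfloor N/2\rfloor$ spins are independent, and for small charge they may be ultraspinning or arbitrarily close to extremality. (iii) The expansions of these solutions in the charge and in the spins have a positive radius of convergence. The identity (\ref{smarr}) for a given solution is due to \cite{gmt}; the new results are the existence of the solutions and their analyticity.

The proof does not give the size of $\mathcal U$. It does not reach extremal horizons, or charge and spin which are both large. It also says nothing at the exceptional spins $\mathcal Z$, which we expect to include the stationary ultraspinning zero modes found numerically in \cite{dias}.

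\end{document}
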